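\documentclass[a4paper,11pt]{amsart}
\usepackage[top=28mm,right=27mm,bottom=28mm,left=27mm]{geometry}
\usepackage{amssymb,amsmath}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Boundedly many test elements]{A criterion for solvable radical membership via boundedly many test elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Guralnick, Kunyavskii, Plotkin and Shalev, an element $x$ of a finite group $G$ lies in the solvable radical if and only if $\la x,y\ra$ is solvable for every $y\in G$. We prove that it suffices to try a bounded number of elements $y$. The bound is an absolute constant, and the elements do not depend on $x$. They can be chosen to work in all quotients of $G$ at once, so the criterion extends to profinite groups.
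\end{abstract}

\section{Introduction}

Let $R(G)$ be the solvable radical of a finite group $G$. For $y\in G$, let $\Sol_G(y)$ be the set of all $x\in G$ such that $\la x,y\ra$ is solvable. Guralnick, Kunyavskii, Plotkin and Shalev \cite{GKPS} proved that $R(G)$ is the intersection of the sets $\Sol_G(y)$. Guest and Levy \cite{GuLev} showed that $y$ need only range over the elements of odd prime power order. Our main result is that the number of elements needed does not grow with the group.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that every finite group $G$ contains elements $y_1,\ldots,y_c$ with the following property. An element $x\in G$ lies in $R(G)$ if and only if the subgroups $\la x,y_1\ra,\ldots,\la x,y_c\ra$ are all solvable.
\end{theorem}

We call such a tuple $(y_1,\ldots,y_c)$ a \emph{test tuple} for $G$. Theorem \ref{main} is contained in the next result.

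\begin{theorem}\label{hered}
There is an absolute constant $c$ such that every finite group $G$ has a $c$-tuple whose image in each quotient of $G$ is a test tuple.
\end{theorem}

\begin{corollary}
Every profinite group $G$ contains elements $y_1,\ldots,y_c$ such that $x\in G$ lies in the largest closed normal prosolvable subgroup if and only if the closure of $\la x,y_j\ra$ is prosolvable for $j=1,\ldots,c$.
\end{corollary}

\begin{proof}
For an open normal subgroup $U$, consider the tuples in $G/U$ that satisfy Theorem \ref{hered}. They form an inverse system of nonempty finite sets. Any point of the inverse limit has the required property.
\end{proof}

We do not determine the least value of $c$, and our argument does not give a useful upper bound for it. Certainly $c\geq3$, since two elements of $\SL_2(4)$ either generate a solvable subgroup or are inverted by a common involution.

Section \ref{review} places these results among the known criteria, and Section \ref{background} collects notation and quoted results. In Section \ref{reduction} we deduce Theorem \ref{hered} from a statement about almost simple groups, which is proved in Section \ref{almostsimple}.

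\section{Test sets for solvable radical membership}\label{review}

Three groups of earlier results bear on Theorem \ref{main}.

(a) \emph{Tests that range over conjugacy classes.}

(a1) Guralnick, Kunyavskii, Plotkin and Shalev \cite{GKPS} (2006) test $x$ against all elements of $G$.

(a2) Guest \cite{Guest} and Gordeev, Grunewald, Kunyavskii and Plotkin \cite{GGKP} (2010) test an element of prime order at least $5$ against its own conjugates.

(a3) Guest and Levy \cite{GuLev} (2013) test $x$ against the $p$-elements for all odd $p$, and test an element of odd order against the $2$-elements.

(b) \emph{Tests by a random element.} Lucchini \cite{Luc} and Fulman, Garzoni and Guralnick \cite{FGG} study the probability that a fixed automorphism of a simple group and a random element of a given coset generate a nonsolvable group. A bounded number of uniformly random elements is not a test tuple in general, as the direct powers of $A_5$ show.

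(c) \emph{Small test sets in almost simple groups.}

(c1) Guralnick and Kantor \cite{GK} (2000) and Burness, Guralnick and Harper \cite{BGH} (2021) find one conjugacy class that contains a generating partner for every nontrivial element.

(c2) Burness and Harper \cite{BH} (2019) ask how many elements are needed to supply all these partners. The number is unbounded already for alternating groups, so Theorem \ref{main} has no analogue for generation.

(c3) Burness, Lucchini and Nemmi \cite{BLN} (2023) study distances in the solvable graph. Two vertices at distance at least $3$ form a test pair.

We know of no earlier bound that holds for all finite groups. Two difficulties arise beyond the almost simple case. First, $G$ may have arbitrarily many nonsolvable layers, and the same $c$ elements must serve all of them. The upper layers then dictate which cosets of outer automorphisms we must use in the lower ones. Second, $x$ may permute simple factors.

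Several of our methods are borrowed. The estimates by fixed point ratios follow \cite{GK,LSh}. Shintani descent is used to find suitable elements in a coset, as in \cite{BG,BGH}. The induction through subgroups follows \cite{GS,Guest,GuLev}. Lemma \ref{break} is a probabilistic relative of Seress's theorem \cite{Ser} on colourings that destroy all symmetries of a solvable permutation group. The proof depends on the classification of finite simple groups.

\section{Notation and background results}\label{background}

\subsection{Notation}

Throughout, $S$ is a nonabelian finite simple group and $A=\Aut(S)$. A \emph{coset} means a coset of $S$ in $A$. For groups of Lie type we use the terminology of \cite{GLS}. The field of definition is $\F_q$, where $q=p^f$, and $k$ is its algebraic closure.

For $x,z\in A$, let $\pi(x,z)$ be the proportion of $g\in S$ such that $\la x,z^g\ra$ is solvable. Thus
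\[
\pi(x,z)=|x^S\cap\Sol_A(z)|/|x^S|.
\]
We have $\pi(x,z)\leq\pi(x^m,z)$ for all $m$, and $\pi(x,z)$ depends on $z$ only through $\la z\ra$. When we look for $z$ in a given coset, we may therefore replace that coset by any other generator of the same cyclic subgroup of $\Out(S)$.

Suppose that $y$ normalizes a direct product $N=\prod_{i\in I}S_i$ of nonabelian simple groups. Let $\ell$ be the length of the cycle of $y$ on $I$ through $i$, and let $y[i]$ be the automorphism of $S_i$ induced by $y^\ell$. The following facts are immediate.
\begin{enumerate}
\item[(P1)] If $i$ and $i'$ lie in one cycle, then $y[i]$ and $y[i']$ correspond under an isomorphism $S_i\to S_{i'}$.
\item[(P2)] If $n\in S_i$, then $(ny)[i]=n\cdot y[i]$, and the other cycles are unaffected.
\item[(P3)] If $n=(n_i)\in N$, then $y^n[i]=y[i]^{n_i}$.
\item[(P4)] Let $x$ also normalize $N$. If $S_i^x=S_{i'}$, then $\la y[i]^x,y[i']\ra$ is a section of $\la x,y\ra$. If $x$ normalizes $S_i$ and induces $x_i$ on it, then $\la x_i,y[i]\ra$ is a section of $\la x,y\ra$.
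\end{enumerate}

\subsection{Background results}

\subsubsection{Results on generation}

\begin{theorem}[\cite{BGH}]\label{BGH}
Let $G=\la S,y\ra\leq A$, where $S\not\cong A_6$. There is $z\in G$ such that every nontrivial $x\in G$ generates $G$ together with some conjugate of $z$.
\end{theorem}

Here $z$ generates $G/S$, so $z^G=z^S$ and we may take $z\in Sy$.

The next result is a special case of \cite[Theorem A*]{Guest}. The correction to that theorem in \cite{RZ} concerns other groups.

\begin{theorem}\label{guest}
Let $S=\PSL_r^{\pm}(q)$, where $r$ is an odd prime, and let $x\in\PGL_r^{\pm}(q)\setminus S$ have order $r$. Then $\la x,x^g\ra$ is nonsolvable for some $g\in A$.
\end{theorem}

\subsubsection{Results on automorphisms}

\begin{lemma}[{\cite[Lemma 2.2]{GS}}]\label{levi}
Let $S$ be of Lie type and rank at least $2$. Let $x\neq1$ be a semisimple inner-diagonal automorphism that lies in a proper parabolic subgroup. Then some conjugate of $x$ lies in a Levi complement of a maximal parabolic subgroup and centralizes none of its components.
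\end{lemma}

\begin{lemma}[{\cite[Section 3.2]{GuLev}}]\label{coset}
Let $x\in A$ have prime order $r$, and put $M=C_S(x)$. If $r$ divides $|S:M|$ and $Z(M)=1$, then $x$ normalizes, but does not centralize, some conjugate of $M$.
\end{lemma}

The next lemma is taken from \cite[Tables 4.5.1 and 4.7.3A, Propositions 4.9.1 and 4.9.2]{GLS} and \cite{AS}. Let $J\cong\SL_2(q)$ be generated by the root subgroups of the highest and lowest roots.

\begin{lemma}\label{classes}
Let $S$ be of Lie type and let $x\in A$ have prime order $r$.

\noindent\emph{(i)} If $x$ is a field or graph-field automorphism, then it is conjugate to a standard one.

\noindent\emph{(ii)} Let $x$ be a graph automorphism, where $r=2$ and $S=E_6^\pm(q)$, or $r=3$ and $S=\POm_8^+(q)$ or ${}^3D_4(q)$. Then $\la x\ra$ is conjugate to $\la\gamma\ra$ or $\la\gamma t\ra$, where $\gamma$ is the standard graph automorphism and $t\in J$ has order $r$.
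\end{lemma}

When $r=3\neq p$, the elements $\gamma$ and $\gamma t$ do represent both classes, since their fixed spaces on the Lie algebra have dimensions $14$ and $8$.

\subsubsection{Results for large groups}

\begin{theorem}\label{fpr}
Let $S\leq G\leq A$, where $S$ is of Lie type and of bounded rank.

\noindent\emph{(i) \cite{LMS}} The group $G$ has $O(\log\log q)$ classes of maximal subgroups as $q\to\infty$.

\noindent\emph{(ii) \cite{LSx}} Suppose that $S\neq\PSL_2(q)$ and $q\geq4$. In a faithful primitive action of $G$, a nontrivial element fixes a proportion at most $4/(3q)$ of the points.
\end{theorem}

Let $S$ be classical, with natural module $V$ of dimension $n$. For $x\in A\cap\PGL(V)$, let $\nu(x)$ be the codimension of the largest eigenspace on $V\otimes k$ of a lift of $x$. For all other $x\in A$, put $\nu(x)=n$.

\begin{lemma}[{\cite[Section 3]{LSh}, \cite[Section 3]{Bur}}]\label{size}
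There is an absolute constant $\delta>0$ such that, for all large $n$, every $x\in A$ of prime order satisfies $|x^S|\geq q^{\delta n\nu(x)}$.
\end{lemma}

\begin{theorem}[{\cite[Theorem 1.1]{St}}]\label{stewart}
There is an absolute constant $h_0$ such that, for all $h\geq h_0$ and all prime powers $q$, the number $q^h-1$ has a primitive prime divisor greater than $2h$.
\end{theorem}

\begin{lemma}\label{ito}
Let $H\leq\GL_n(k)$ be a finite solvable group with $O_p(H)=1$. If $r\neq p$ is a prime and $r>n+1$, then $H$ has a normal abelian Sylow $r$-subgroup.
\end{lemma}

\begin{proof}
The group $H$ acts faithfully on the sum of the composition factors of $k^n$. By the Fong--Swan theorem it has a faithful complex character of degree $n$. Now apply It\^o's theorem \cite[Chapter 14]{Isaacs}.
\end{proof}

\section{Reduction to the almost simple case}\label{reduction}

We deduce Theorem \ref{hered} from the following statement.

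\begin{theorem}\label{AS}
There is an absolute constant $c$ with the following property. For every $S$ there are subsets $Z_1,\ldots,Z_c$ of $A$, each closed under conjugation in $A$ and meeting every coset, such that \emph{(i)} and \emph{(ii)} hold whenever $z_j,z_j'\in Z_j$ and $g_1,\ldots,g_c$ are independent uniformly random elements of $S$.

\noindent\emph{(i)} With probability at least $1/2$, there is no $1\neq x\in A$ such that $\la x,z_j^{g_j}\ra$ is solvable for all $j$.

\noindent\emph{(ii)} With probability at most $2^{-13}$, there is $\alpha\in A$ such that $\la (z_j')^\alpha,z_j^{g_j}\ra$ is solvable for all $j$.
\end{theorem}

Part (i) will detect elements that normalize every simple factor of a socle. Part (ii) will detect those that permute the factors, by means of the next lemma.

\begin{lemma}\label{break}
Let $\Sigma$ be a solvable permutation group on a finite set $I$, and let $u_i$ $(i\in I)$ be independent random variables with finite ranges. For distinct $i,i'$, suppose that a symmetric relation of compatibility is given between the values of $u_i$ and those of $u_{i'}$. Assume that $u_i$ is compatible with any fixed value of $u_{i'}$ with probability at most $2^{-12}$. Then, with positive probability, every nontrivial $\rho\in\Sigma$ moves some point $i$ for which $u_i$ and $u_{i\rho}$ are not compatible.
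\end{lemma}

\begin{proof}
On each orbit of $\Sigma$, choose a maximal chain of invariant partitions. Let $B$ be a block of one of these partitions, of size $b\geq2$. It is a union of blocks of the next finer partition, which we call its children. The stabilizer $\Sigma_B$ permutes the children primitively.

Let $E_B$ be the event that some $\rho\in\Sigma_B$ moves a child of $B$, while $u_i$ and $u_{i\rho}$ are compatible for all $i\in B$ moved by $\rho$. Every nontrivial element of $\Sigma$ stabilizes some block and moves one of its children. So it suffices to avoid all the events $E_B$.

A primitive solvable group is affine, so its nontrivial elements move at least half of the points. Hence an element $\rho$ as above moves at least $b/2$ points of $B$. Exposing the variables one at a time along a cycle of length $\ell$ gives $\ell-1$ compatibility conditions, and so at least $b/4$ conditions in all. They hold with probability at most $2^{-3b}$. A solvable permutation group of degree $b$ has order at most $3^b$ by \cite{Dix}. Therefore $\Pr(E_B)\leq(3/8)^b$.

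The event $E_B$ is independent of the family of events $E_{B'}$ with $B'\cap B=\emptyset$. At most $b-2$ blocks of size at least $2$ lie properly inside $B$. The blocks that properly contain $B$ have sizes at least $4,8,16,\ldots$ respectively. Thus, with $B'\neq B$ running over the blocks of size at least $2$ that meet $B$,
\[
2^{-b}\prod_{B'}\bigl(1-2^{-|B'|}\bigr)\geq 2^{-b}(3/4)^{b-1}\geq\Pr(E_B).
\]
The Lov\'asz local lemma \cite[Lemma 5.1.1]{AlSp} completes the proof.
\end{proof}

\begin{lemma}\label{lift}
Assume Theorem \ref{AS}. Let $N=\prod_{i\in I}S_i$ be a normal subgroup of a finite group $G$, where each $S_i\cong S$ and $C_G(N)=1$. Then every test tuple of length $c$ for $G/N$ lifts to a test tuple for $G$.
\end{lemma}

\begin{proof}
Let $y_1,\ldots,y_c$ be any lifts. Each $Z_j$ is closed under conjugation in $A$, so it defines a subset of each $\Aut(S_i)$ unambiguously. By (P1) and (P2), we may change $y_j$ within $Ny_j$ so that $y_j[i]\in Z_j$ for all $i$ and $j$.

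Choose elements $n_{ij}\in S_i$ independently and uniformly, and put
\[
u_i=\bigl(y_1[i]^{n_{i1}},\ldots,y_c[i]^{n_{ic}}\bigr).
\]
Condition each $u_i$ on the event in Theorem \ref{AS}(i). The variables remain independent. Call $u_i$ and $u_{i'}$ compatible if there is an isomorphism $\alpha\colon S_i\to S_{i'}$ such that, for every $j$, the $j$th entries of $u_i^\alpha$ and $u_{i'}$ generate a solvable group. By Theorem \ref{AS}(ii), the conditioned variables satisfy the hypothesis of Lemma \ref{break}.

Let $M/N=R(G/N)$, and let $\Sigma$ be the solvable group induced by $M$ on $I$. Fix values of the $n_{ij}$ for which the conclusion of Lemma \ref{break} holds. Replace $y_j$ by its conjugate under $(n_{ij})_{i\in I}$. This does not change $Ny_j$, and by (P3) we now have $u_i=(y_1[i],\ldots,y_c[i])$.

Suppose that $\la x,y_j\ra$ is solvable for all $j$. The test in $G/N$ gives $x\in M$, so $x$ induces some $\rho\in\Sigma$. By (P4), $u_i$ and $u_{i\rho}$ are compatible whenever $\rho$ moves $i$. Hence $\rho=1$. Now (P4) and the conditioning show that $x$ centralizes every $S_i$. Thus $x=1$.
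\end{proof}

\begin{proof}[Proof of Theorem \ref{hered}, assuming Theorem \ref{AS}]
We use induction on $|G|$. Let $N$ be a minimal normal subgroup of $G$, and choose a tuple in $G/N$ that is a test tuple in every quotient. If $N$ is abelian, then any lift will do.

Suppose that $N$ is nonabelian, and put $C=C_G(N)$. Our tuple gives a test tuple for $G/NC$. By Lemma \ref{lift}, we can choose its lift $(y_1,\ldots,y_c)$ to $G$ so that it gives a test tuple for $G/C$.

Let $K$ be normal in $G$. If $N\leq K$, there is nothing to prove. Otherwise $K\leq C$. Suppose that every $\la x,y_j\ra$ is solvable modulo $K$, and let $D=\la x^G\ra K$. The test in $G/C$ gives $D\leq C$, since $R(G/C)=1$. The test in $G/NK$ shows that $DN/NK$ is solvable. As $D\cap NK\leq C\cap NK=K$, the group $D/K$ is solvable. Hence $xK\in R(G/K)$. The converse is clear.
\end{proof}

\section{Proofs for the almost simple case}\label{almostsimple}

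We first treat $\PSL_2(q)$. We then prove Theorem \ref{AS} for all but finitely many groups by counting. The remaining groups are covered by an existence theorem, which we prove for all simple groups by induction.

\subsection{The groups $\PSL_2(q)$}

\begin{lemma}\label{L2}
Let $S=\PSL_2(q)$, where $q\geq4$. Every coset contains an element $z$ such that $\pi(x,z)<1$ and $\pi(x,z)=O(q^{-1/2})$, uniformly for all $1\neq x\in A$.
\end{lemma}

\begin{proof}
We may assume that $x$ has prime order, so that $|x^S|\geq\sqrt q\,(q+1)/2$. We may also assume that the field automorphism attached to the coset is $\sigma\colon a\mapsto a^{q_0}$, where $q=q_0^e$.

Let $\hat s\in\GL_2(q_0)$, with image $s$ in $X=\PGL_2(k)$. By Lang's theorem,
\[
V=\{v\in k^2\mid v^{\sigma^e}=v\hat s\}
\]
is a $2$-dimensional $\F_q$-space that spans $k^2$. We identify $S$ with $\PSL(V)$. On $V$ the map $\sigma$ is semilinear, and its $e$th power is $\hat s$. It therefore induces $z\in A$ with $z^e=s$. The determinant of the matrix of this semilinear map has norm $\det\hat s$. So, for odd $q$, we obtain either of the two cosets in $\PGL_2(q)\sigma$ according as $s$ does or does not lie in $\PSL_2(q_0)$.

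If $q$ is even, or if we need $s\notin\PSL_2(q_0)$, take $s$ of order $q_0+1$. Otherwise take $s$ of order $(q_0+1)/2$ when $q_0\geq9$, and of order $p$ when $q_0\leq7$. In all cases $s$ has order at least $3$.

Let $H\leq A$ be solvable with $z\in H$. Let $E$ be a minimal normal subgroup of $H$ contained in $S$. Both $\sigma$ and $s$ normalize $E$, and there are three possibilities.

1. The group $E$ is a $p$-group. Its unique fixed point on the projective line is fixed by $\sigma$ and $s$. Hence $s$ is unipotent, and $H$ stabilizes the fixed point of $s$.

2. The group $E$ is cyclic of order prime to $p$. It lies in a unique maximal torus $T$ of $X$. The elements of $N_X(T)\setminus T$ are involutions, so $s\in T$. Thus $H$ normalizes the unique maximal torus containing $s$.

3. The group $E$ is a four-group and $p$ is odd. Then $s\in N_X(E)\cong S_4$, which forces $q_0=3$. The four-groups normalized by $s$ form a single orbit of the connected group $C_X(s)$, with stabilizer $\la s\ra$. So the number of $\sigma$-stable ones is $|C_X(s)^\sigma|\leq4$.

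The first two cases place $H$ in a single subgroup $D$ that does not contain $S$. Hence $D$ does not contain $x^S$. Moreover, $x$ fixes at most $\sqrt q+1$ points of the line, and a torus normalizer in $S$ has order at most $q+1$. So $D$ contains a proportion at most $2/\sqrt q$ of $x^S$. This proves the lemma if $q_0\neq3$. If $q_0=3$, then
\[
\pi(x,z)\leq 2/\sqrt q+96/|x^S|.
\]
This suffices for $q\geq27$, because then $|x^S|\geq351$.

There remain the cosets $M_{10}\setminus A_6$ and $S_6\setminus A_6$ when $q=9$. An element of order $8$ in $M_{10}$ has just one maximal solvable overgroup in $A$, a Sylow $2$-subgroup. A $6$-cycle has two, namely $S_2\wr S_3$ and a Sylow $3$-normalizer. Their union contains no class $x^S$ of elements of prime order. The closest cases are the two classes of $15$ odd involutions of $S_6$, of which it contains at most $9$ and $13$ elements.
\end{proof}

\subsection{Large groups}

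\begin{lemma}\label{large}
There is a constant $c$ for which Theorem \ref{AS} holds for all but finitely many $S$.
\end{lemma}

\begin{proof}
We choose one element in each coset, and let $Z_1=\cdots=Z_c=Z$ consist of all their $A$-conjugates. Put $\pi(x)=\max_{z\in Z}\pi(x,z)$. It suffices to make both
\begin{equation}\label{two}
\max_{z\in Z}\ \sum_{x}\pi(x)^{c-1}\qquad\text{and}\qquad |A|\max_{z'\in Z}\pi(z')^c
\end{equation}
at most $2^{-13}$. Here the sum runs over the elements $x\in\Sol_A(z)$ of prime order.

\medskip
(A) \emph{Alternating groups.} Let $S=A_n$ with $n$ large. We start with an observation. Let $a$ and $b$ be cycles of prime lengths $r,r'\equiv1\pmod4$, with intersecting supports, and suppose that $\la a,b\ra$ is solvable. We claim that $\la a\ra=\la b\ra$.

Suppose that $r=r'$ and that the supports differ. Their union has size less than $2r$, so $\la a,b\ra$ is primitive on it, and hence affine. Counting the fixed points of $a$ gives $r=\ell^u-\ell^v$ for a prime $\ell$. This makes $r$ a Mersenne prime, which it is not. So the supports coincide, and $\la a\ra=\la b\ra$ by Galois's theorem.

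Suppose that $r\neq r'$. By the previous paragraph, both supports are blocks for $\la a,b\ra$. Their intersection is a block of size dividing $r$ and $r'$, so it is a single point. Then $r$ and $r'$ both divide $r+r'-1$, which is impossible. The claim follows.

Choose $m_0$ such that $(m/2,m]$ contains a prime congruent to $1$ modulo $4$ whenever $m\geq m_0$. Starting from $m=n-2$, subtract such primes repeatedly until less than $m_0$ remains. We obtain distinct primes, the largest of which exceeds $(n-2)/2$. Let $z$ be a product of disjoint cycles $a_r$ of these lengths $r$. Multiply it, if necessary, by a transposition of two unused points, so that it lies in the required coset.

Let $H$ be a solvable group containing $z$, and hence every $a_r$. If $r>m_0+1$, then the support of any $H$-conjugate of $a_r$ meets that of some $a_{r'}$. By the claim, $H$ normalizes $\la a_r\ra$. Thus
\[
\Sol_A(z)\subseteq D=S_d\times\prod_{r>m_0+1}\mathrm{AGL}_1(r),
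\]
where $d$ is bounded. An element of $D$ that moves $m$ points has trivial component in $\mathrm{AGL}_1(r)$ for all $r>m+1$. The product of the primes up to $m+1$ is at most $4^{m+1}$, so $D$ has $O(16^m)$ such elements.

If $x$ is a product of $u$ disjoint cycles of prime length $\ell$, and $m=u\ell$, then
\[
|x^S|\geq\frac{n!}{2\,(n-m)!\,u!\,\ell^u}\geq\frac12\Bigl(\frac{\sqrt n}{e}\Bigr)^m.
\]
Hence $\pi(x)\leq n^{-m/3}$ for large $n$. So the first quantity in \eqref{two} tends to $0$ for $c\geq2$. Every $z'\in Z$ has a power of prime order that moves more than $(n-2)/2$ points. So the second quantity tends to $0$ for $c\geq7$.

\medskip
(B) \emph{Classical groups of large dimension $n$.} Write $S=O^{p'}(X^F)$, where $X$ is a simple adjoint algebraic group, and $p$ is odd if $X$ has type $B$. Let $\varphi$ be the standard Frobenius map of $X$ for the prime field. Let $\gamma$ be the standard graph involution in types $A$ and $D$, and let $\gamma=1$ otherwise. Thus $F=\varphi^f$ or $\varphi^f\gamma$.

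We may assume that the given coset lies in $X^F\sigma$, where $\sigma=\varphi^i$ or $\varphi^i\gamma$, and $i$ divides $f$. Put $q_0=p^i$, $e=f/i$ and $\Lambda=\la\sigma,F\ra$. Then $\sigma^{2e}=F^2$, and $\Lambda=\la\sigma\ra$ or $\la\varphi^i,\gamma\ra$.

(B.1) \emph{A regular element.} Define $h$ by the following table.
\[
\begin{array}{llll}
\text{type} & \Lambda & h\ (n\text{ even}) & h\ (n\text{ odd})\\ \hline
A & \la\varphi^i\ra & n & n\\
A & \la\varphi^i\gamma\ra & 2n-2 & 2n\\
A & \la\varphi^i,\gamma\ra & n & n-1\\
B,\ C & \la\varphi^i\ra & n & n-1\\
D & \la\varphi^i\gamma\ra & n & \\
D & \la\varphi^i\ra\text{ or }\la\varphi^i,\gamma\ra & n-2 &
\end{array}
\]
By Theorem \ref{stewart}, $q_0^h-1$ has a primitive prime divisor $r>n+1$. In each case the classical group $X^\Lambda$ contains an element $s$ of order $r$. Lift $s$ to a matrix of order $r$. Its nontrivial eigenvalues are distinct, and the eigenvalue $1$ has multiplicity at most $1$, or at most $2$ in type $D$. So $s$ is regular, and $T=C_X(s)^\circ$ is a maximal torus.

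No proper $\Lambda$-stable parabolic subgroup of $X$ contains $s$. To see this, let $\sigma'=\varphi^i$ if $\varphi^i\in\Lambda$, and let $\sigma'=\sigma$ otherwise. Apart from the third row with $n$ odd, $s$ stabilizes no proper nonzero totally singular subspace of the natural module for $X^{\sigma'}$. (In the linear case all subspaces count as totally singular.) In the excluded case, $s$ lies in exactly two proper $\sigma'$-stable parabolic subgroups. They stabilize a point and a hyperplane, so neither is $\gamma$-stable.

(B.2) \emph{The element $z$.} Let $F'$ be $F$ followed by conjugation by $s^{-1}$. By the Lang--Steinberg theorem, conjugation by an element of $X$ identifies $X^{F'}$ with $X^F$. We now regard $S$ as $O^{p'}(X^{F'})$. Since $\sigma$ fixes $s$, it commutes with $F'$. It induces an automorphism $z_0$ of $S$, which corresponds to an element of $X^F\sigma$ and satisfies $z_0^{2e}=s^2$.

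We have $X^{F'}=T^{F'}S$, and $r$ does not divide $|X^{F'}:S|$. Hence there is an $r'$-element $t\in T^{F'}$ such that $z=tz_0$ lies in the given coset. Then $z^{2e}=t's^2$ for an $r'$-element $t'\in T^{F'}$, and so $s\in\la z\ra$.

Suppose that $z$ normalizes a proper parabolic subgroup of $S$. The corresponding $F'$-stable parabolic subgroup of $X$ contains $s$, and therefore contains $T$. It is then stable under both $\sigma$ and $F$, contrary to (B.1).

(B.3) \emph{Solvable overgroups of $z$.} Let $H\leq A$ be solvable with $z\in H$. By (B.2) and the Borel--Tits theorem \cite[Theorem 3.1.3]{GLS}, we have $O_p(H\cap S)=1$. By Lemma \ref{ito}, $H\cap S$ has a normal abelian Sylow $r$-subgroup $R$, which contains $s$.

Now $C_X(s)\leq N_X(T)$, and $r$ does not divide the order of the Weyl group $W$. So the Sylow $r$-subgroup $R_0$ of $T^{F'}$ contains $R$ and is the unique Sylow $r$-subgroup of $C_S(R)$. Thus $H$ normalizes $R_0$, and
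\[
\Sol_A(z)\subseteq D=N_A(R_0).
\]
The group $D$ normalizes $T=C_X(R_0)^\circ$.

(B.4) \emph{Counting.} We claim that $D$ has at most $(nq)^{C\nu}$ elements $x$ with $\nu(x)=\nu$, where $C$ is an absolute constant. For $\nu\geq n/4$ this follows from
\[
|D|\leq(q+1)^n|W|\,|\Out(S)|.
\]
If $\nu<n/4$, then $x$ permutes the $n$ weight lines of $T$ on the natural module and moves at most $2\nu$ of them. There are at most $n^{4\nu}$ such permutations. Two such elements that induce the same permutation differ by a diagonal element that is scalar outside a set of at most $2\nu$ lines. There are at most $(n+1)^{2\nu}$ choices for the smallest such set, and it is $F'$-stable. For each choice, the diagonal element is a rational point of a torus of dimension at most $2\nu$. This leaves at most $(q+1)^{2\nu}$ possibilities, and proves the claim.

By Lemma \ref{size}, we obtain $\pi(x)\leq q^{-\delta n\nu(x)/2}$ for $x$ of prime order and $n$ large. So the first quantity in \eqref{two} tends to $0$ as $n\to\infty$ for $c\geq2$, uniformly in $q$. Every $z'\in Z$ has a power of prime order with $\nu\geq n-2$, and $|A|\leq q^{3n^2}$. So the second quantity also tends to $0$ for $c>6/\delta$.

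\medskip
(C) \emph{Groups of Lie type of bounded rank.} Here $|A|\leq q^{O(1)}$. It therefore suffices to find, for large $q$, an element $z$ in each coset such that $\pi(x,z)\leq q^{-1/3}$ for all $x\neq1$. By Lemma \ref{L2} we may assume that $S\neq\PSL_2(q)$.

Fix a coset $Sy$. There are at most $|\Out(S)|=O(\log q)$ groups of the form $G=\la S,y,x\ra$. Let $\mathcal M$ be the set of all maximal subgroups of these groups that do not contain $S$. For $M\in\mathcal M$ maximal in $G$, the group $S$ is transitive on $G/M$. So an element of $Sy$ lies, on average, in exactly one $G$-conjugate of $M$. By Theorem \ref{fpr}(i), some $z\in Sy$ lies in only $O(\log^2q)$ members of $\mathcal M$.

If $x'\in x^S$ and $\la x',z\ra$ is solvable, then $x'$ lies in one of these members that is maximal in $\la S,y,x\ra$. Theorem \ref{fpr}(ii) now gives $\pi(x,z)=O(q^{-1}\log^2q)$.
\end{proof}

\subsection{An existence theorem for all simple groups}

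Call $x\in A$ \emph{good} if every coset contains an element $z$ such that $\pi(x^\alpha,z)<1$ for all $\alpha\in A$. It matters that one element $z$ serves for all $\alpha$, because in Lemma \ref{lift} we cannot control the isomorphisms in (P1).

\begin{theorem}\label{exist}
The following hold for every $S$.

\noindent\emph{(i)} Every nontrivial element of $A$ is good.

\noindent\emph{(ii)} There is a subset $Z\subseteq A$, closed under conjugation and meeting every coset, such that $\pi(z',z)<1$ for all $z,z'\in Z$.
\end{theorem}

Call a proper perfect subgroup $H$ of $S$ \emph{invariant} if $A=S\,N_A(H)$. We say that $x$ \emph{acts on} $H$ if some $A$-conjugate of $x$ normalizes $H$ but does not centralize it. That conjugate then acts nontrivially on $H/Z(H)$.

\begin{lemma}\label{descent}
Let $H$ be invariant, and put $L=H/Z(H)$.

\noindent\emph{(i)} Suppose that $L$ is simple and satisfies Theorem \ref{exist}. Then $S$ satisfies Theorem \ref{exist}(ii), and every $x$ that acts on $H$ is good.

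\noindent\emph{(ii)} If $L$ is a direct product of copies of $\PSL_2(q)$, where $q\geq4$, then every $x$ that acts on $H$ is good.
\end{lemma}

\begin{proof}
Put $D=N_A(H)$. Every coset contains an element $y\in D$. If $x\in D$, then every $A$-conjugate of $x$ is $S$-conjugate to a $D$-conjugate of $x$.

(i) The set $Hy$ induces a full coset of $L$ in $\Aut(L)$. Choose $z\in Hy$ whose image shows that the image of $x$ is good for $L$. Then $z$ shows that $x$ is good for $S$. For Theorem \ref{exist}(ii), take all $S$-conjugates of those elements of $D$ that induce members of the corresponding subset of $\Aut(L)$.

(ii) Write $L=\prod L_i$. By (P1) and (P2), we can choose $z\in Hy$ so that every $z[i]$ satisfies Lemma \ref{L2}. In particular $z[i]\neq1$. Let $x'\in D$ act nontrivially on $L$. Either $x'$ induces a nontrivial automorphism of some $L_i$, or it maps some $L_{i'}$ to a different factor $L_i$, on which $z[i']^{x'}$ is nontrivial. In both cases (P3) and (P4) give $g\in H$, with image in $L_i$, such that $\la x',z^g\ra$ is nonsolvable.
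\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
We use induction on $|S|$. By Lemma \ref{L2} we may assume that $S\not\cong\PSL_2(q)$, and in particular that $S\not\cong A_6$. In (i) we may assume that $x$ has prime order $r$. By Lemma \ref{descent}, $x$ is good if it acts on an invariant quasisimple subgroup.

\medskip
(A) \emph{Consequences of Theorem \ref{BGH}.} If $x\in S$, then $x$ is good by Theorem \ref{BGH}. So assume that $x\notin S$.

Suppose that $\Out(S)$ is cyclic of prime power order. Let $Z$ consist of the conjugates of the elements supplied by Theorem \ref{BGH}, one for each coset. Given two of them, one lies in the group generated by $S$ and the other. This proves (ii).

Suppose in addition that $x^A=x^S$. If $y\notin S$, then $x^A\subseteq\la S,y\ra$, and Theorem \ref{BGH} deals with the coset $Sy$. By \cite{GKPS}, some $z\in\la S,x\ra$ generates a nonsolvable group with $x$. Multiplying $z$ by a power of $x$, we may take $z\in S$. So $x$ is good.

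The condition $x^A=x^S$ is automatic if $|\Out(S)|$ is prime. We may therefore assume that $S$ is of Lie type, and that $|\Out(S)|$ is neither $1$ nor a prime.

\medskip
(B) \emph{Suzuki and Ree groups, $B_2(2^f)$, $G_2(3^f)$ and $F_4(2^f)$.} Here $A=S\rtimes\la\psi\ra$ for a standard automorphism $\psi$. By Lemma \ref{classes}(i) we may assume that $x\in\la\psi\ra$, so $x^A=x^S$. Let $\psi_0$ be the $r'$-part of $\psi$. If $\psi_0=1$, then (A) applies. Otherwise $H=C_S(\psi_0)'$ is a simple group, a subfield or twisted subgroup. It is normalized by $\psi$, and $x$ acts nontrivially on it. Lemma \ref{descent} gives both (i) and (ii).

\medskip
(C) \emph{The remaining groups of Lie type.} If $q\geq4$, then $J$ is quasisimple and is normalized by the standard diagonal, field and graph automorphisms. So it is invariant. If $q\leq3$, then $S$ is linear or unitary of dimension at least $4$, orthogonal of even dimension at least $8$, or ${}^2E_6(2)$. There is then an invariant Levi component, of type $\SL_2(q^2)$ in the unitary case and $\SL_3(q)$ in the others. This proves (ii).

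(C.1) \emph{Field and graph-field automorphisms.} Here $q\geq4$, and $x$ acts on $J$ by Lemma \ref{classes}(i). From now on $x$ is a diagonal or graph automorphism.

(C.2) \emph{Symplectic, odd-dimensional orthogonal and exceptional groups.} Suppose that $x$ is diagonal. Then $S=E_6^\pm(q)$ or $E_7(q)$, or $S$ is classical and $q\geq5$. The centralizer of $x$ has order divisible by $p$, by \cite[Tables 4.5.1 and 4.7.3A]{GLS}. So $x$ lies in a parabolic subgroup, by the Borel--Tits theorem.

In these groups every maximal Levi subgroup has a quasisimple component. By Lemma \ref{levi}, $x$ acts on such a component $H$. Standard diagonal and field automorphisms normalize $H$. The graph automorphism of $E_6$ acts on the roots as $-w_0$, so it maps $H$ to a conjugate. Thus $H$ is invariant.

Suppose that $x$ is a graph automorphism. Then $S=E_6^\pm(q)$ or ${}^3D_4(q)$. By Lemma \ref{classes}(ii), $x$ acts on the invariant subsystem subgroup that centralizes $J$, of type $A_5^\pm(q)$ or $A_1(q^3)$ respectively.

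(C.3) $S=\PSL_n^\varepsilon(q)$, \emph{where} $n\geq3$. Let $V$ be the natural module. A decomposition $V=W\oplus W'$, orthogonal if $\varepsilon=-$, gives a subgroup $\SL^\varepsilon(W)$. Its image in $S$ is invariant whenever it is perfect and proper.

(C.3.1) Suppose that $x$ is diagonal, so that $r$ divides $(n,q-\varepsilon)$. Lift $x$ to $\hat x\in\GL_n^\varepsilon(q)$, so that $\hat x^r$ is scalar. Then $V$ is a direct sum, orthogonal if $\varepsilon=-$, of $\hat x$-invariant subspaces of one of two kinds. Either they all have dimension $1$, or they all have dimension $r$ and $\hat x$ is nonscalar on each.

In the first case $x$ acts on $\SL_{n-1}^\varepsilon(q)$, which is quasisimple. In the second case, if $n>r$, then $x$ acts on $\SL_{n-r}^\varepsilon(q)$. This is quasisimple unless $(n,q,r)=(4,3,2)$ or $(6,2,3)$. In $\PSL_4(3)$ such an element is inner, so in both exceptions $\varepsilon=-$.

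For these two groups, $\hat x$ preserves two complementary totally singular subspaces and is nonscalar on each. If $n=4$, write $V=\la e_1,f_1\ra\perp\la e_2,f_2\ra$, where the $e_i$ and the $f_i$ span the two totally singular eigenspaces, and take $\la e_1,f_2\ra$ and $\la f_1,e_2\ra$. If $n=6$, regard $V$ as a unitary plane over $\F_{64}$ and take two isotropic lines. So $x$ acts on an invariant subgroup of type $\SL_{n/2}(q^2)$.

Finally, suppose that we are in the second case and $n=r$. Then $\la x\ra$ is the unique subgroup of order $r$ in a Singer torus of $\PGL_r^\varepsilon(q)$. These tori are all conjugate under $S$, so $A=S\,N_A(\la x\ra)$. Choose $g$ as in Theorem \ref{guest}. Every coset contains an element $z$ with $\la x\ra^z=\la x\ra^g$, and then $\la x,z\ra$ is nonsolvable. As every $A$-conjugate of $\la x\ra$ is an $S$-conjugate, $x$ is good.

(C.3.2) Suppose that $x$ is a graph involution. It is attached to a nondegenerate symmetric or alternating form $\beta$ on $\F_q^n$; see \cite[Table 4.5.1]{GLS} and \cite{AS}. (If $\varepsilon=-$, then $V=\F_q^n\otimes\F_{q^2}$, and $x$ is induced by conjugation of scalars.)

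If $\beta$ is not alternating, then it has an orthogonal basis, and $x$ acts on $\SL_{n-1}^\varepsilon(q)$. This group is quasisimple, since the cases $n=3$, $q\leq3$ and $n=4$, $q=2$ were removed in (A). If $\beta$ is alternating and $n\geq6$, then $x$ acts on $\SL_{n-2}^\varepsilon(q)$.

If $\beta$ is alternating and $n=4$, view $S$ as $\POm_6^\varepsilon(q)$. Then $x$ is induced by the reflection or transvection in a nonsingular vector. This vector lies in a nondegenerate $4$-space of minus type. So $x$ acts on the invariant subgroup $\Omega_4^-(q)\cong\PSL_2(q^2)$.

(C.4) $S=\POm_n^\pm(q)$, \emph{where $n\geq8$ is even and} $S\neq\POm_8^+(q)$. Here $x$ is an involution, induced by a similarity $\hat x$ with scalar square. The natural module is an orthogonal sum of nondegenerate $\hat x$-invariant subspaces of dimension at most $2$. Indeed, for odd $q$ the map $\hat x$ is self-adjoint or skew-adjoint. For even $q$ we may take $\hat x$ to be an involution of type $b_m$, with $m$ odd, which is a product of $m$ transvections in mutually orthogonal planes \cite{AS}.

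Hence $\hat x$ is nonscalar on some invariant nondegenerate $6$-space. So $x$ acts on an invariant subgroup of type $\Omega_6^\pm(q)$.

(C.5) $S=\POm_8^+(q)$, \emph{where} $q\geq4$. Let $H$ be the image of $\Omega_4^+(q)\times\Omega_4^+(q)$. It is the product of the four subgroups $\SL_2(q)$ attached to the end nodes of the extended Dynkin diagram, so it is invariant. Moreover $C_A(H)=Z(H)\leq S$. By Lemma \ref{descent}(ii), it is enough to conjugate $x$ into $N_A(H)$.

If $r=3$, this is possible by Lemma \ref{classes}(ii). If $r=2$ and $q$ is odd, it follows from Sylow's theorem, since $N_A(H)$ has odd index. If $r=2$ and $q$ is even, then $x$ is conjugate to an involution of type $b_1$ or $b_3$. Such an involution preserves each plane in an orthogonal sum of four hyperbolic planes.

(C.6) $S=\POm_8^+(q)$, \emph{where} $q\leq3$. Let $s\in S$ have order $7$ or $13$. Then $\la s\ra$ is a Sylow subgroup of $S$. It is conjugate into the subgroup $G_2(q)$, which is centralized by the standard graph automorphisms. A maximal torus containing $s$ supplies all diagonal automorphisms. So $C_A(s)$ meets every coset. Since $\Out(S)$ is a $\{2,3\}$-group, every coset contains an element $z$ with $s\in\la z\ra$. By Sylow's theorem, $x$ is good as soon as $\la x,s\ra$ is nonsolvable for one such $s$.

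For this it suffices that $x$ acts on a subgroup $K\leq S$, not necessarily invariant, isomorphic to $A_7$, $\SL_3(q)$, $\SU_3(3)$ or $G_2(3)$. Indeed, each of these has an element $s$ of order $7$ or $13$ such that every solvable overgroup of $s$ in $\Aut(K)$ normalizes $\la s\ra$; see \cite{Atlas}. A nontrivial automorphism of $K$ cannot normalize all the conjugates of $\la s\ra$.

Suppose that $r=3$, and apply Lemma \ref{classes}(ii). If $x=\gamma t$, take a subgroup $K=\SL_3(q)$ of $G_2(q)$ that contains $J$. If $x=\gamma$, then Lemma \ref{coset} shows that $x$ acts on $G_2(q)'$, which is $\SU_3(3)$ or $G_2(3)$.

Suppose that $r=2$. After conjugation in $A$, the element $x$ is induced by an isometry $\hat x$ with $\hat x^2=\pm1$. Reduce the $E_8$ lattice modulo $q$, and consider the subgroup $S_7=W(A_6)$ of the Weyl group. If $q=2$, then $x$ has type $b_1$ or $b_3$, and is conjugate to an odd involution in $S_7$. If $q=3$ and $\pm\hat x$ is a reflection, then $x$ is conjugate to a transposition. In these cases take $K=A_7$. Three possibilities remain, all with $q=3$.

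1. The map $\hat x$ has an eigenspace of dimension $2$. Adjoin to it two mutually orthogonal planes of the same type from the other eigenspace. On the resulting $6$-space, $\hat x$ is $\pm\mathrm{diag}(-1,1,1)$ in a group $\GL_3(3)$ or $\GU_3(3)$.

2. Both eigenspaces have dimension at least $3$. Choose nondegenerate $3$-spaces $W_1$ and $W_2$, one in each eigenspace, with an anti-isometry $\theta\colon W_1\to W_2$. Then $\hat x$ interchanges the totally singular spaces $\{w+w\theta\}$ and $\{w-w\theta\}$. So it induces a graph automorphism of $\SL_3(3)$.

3. We have $\hat x^2=-1$. Choose three mutually orthogonal nondegenerate invariant planes, and let $\sqrt{-1}$ act on them as $\hat x$, $\hat x$ and $-\hat x$. Then $\hat x$ is noncentral in the resulting group $\GU_3(3)$.

In each case $x$ acts on $\SL_3(3)$ or $\SU_3(3)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{AS}}

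Adjoining further sets $Z_j$ preserves both conclusions of Theorem \ref{AS}. So, by Lemma \ref{large}, it suffices to prove the theorem for each individual $S$ with some value of $c$.

For each nontrivial $x\in A$, choose in every coset an element that shows $x$ to be good. Let $Z_x$ consist of all their $A$-conjugates. Then $\pi(x,z)\leq1-1/|S|$ for every $z\in Z_x$. Let $Z$ be as in Theorem \ref{exist}(ii), and choose $m$ such that
\[
|A|\,(1-1/|S|)^m\leq2^{-13}.
\]
Let the list $Z_1,\ldots,Z_c$ contain $m$ copies of each $Z_x$ and $m$ copies of $Z$. A union bound over $x$, using the copies of $Z_x$, gives (i). A union bound over $\alpha$, using the copies of $Z$, gives (ii). This proves Theorem \ref{AS}, and with it Theorems \ref{main} and \ref{hered}. \qed

\end{document}
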